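# The curious identity and Faber's formula for arbitrary spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garcia-Failde and Zagier proved that a certain coefficient of a nonlinear generating series is linear, and deduced Faber's intersection number formula. We show that their identity is the case $r=\frac12$ of an identity valid for every $r$, for two independent perturbations, and for every rational test function with poles on the diagonal. From it we deduce the refinement conjectured by Garcia-Failde, Kramer, Lewański and Shadrin. We also extend Faber's formula itself to Witten's $r$-spin class, for every integer $r\ge2$.

## 1. Results

### 1.1. What was known

Faber's formula [F] states that for $g\ge2$, $d_i\ge1$ and $\sum d_i=g-2+n$,
$$\int_{\overline{\mathcal M}_{g,n}}\lambda_g\lambda_{g-1}\prod_{i=1}^n\psi_i^{d_i}=C_g\,\frac{(2g-3+n)!}{\prod_i(2d_i-1)!!},\qquad C_g=\frac{|B_{2g}|}{2^{2g-1}(2g)!}.\tag{1}$$
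It has several proofs, including [GP] together with [G1], [LX] and [BS]. In [GKLS] it was shown to be equivalent to a combinatorial identity. A refinement of that identity was conjectured there and proved in special cases.

Garcia-Failde and Zagier [GZ] proved the unrefined identity as follows. Write $\nabla=\frac1y\frac{\partial}{\partial y}$. Let $P(X)=\sum_{a\ge0}c_aX^a$ be a polynomial with infinitesimal coefficients, meaning that all expressions are formal power series in the $c_a$. Put
$$T(v,y)=y+\sum_{k\ge1}\frac1{k!}\nabla^{k-1}\Big(\frac{1+y}{y}A^k\Big),\qquad A=v^{-1}P\big(v(1+y)^2\big).$$
Their main theorem, for even $N>0$, and a companion theorem, for all $N>0$, are
$$[v^{N-1}y^{-2}]\Big(\frac{T(v,y)-T(v,-y)}2\Big)^{-N}=-\frac N2\binom{2N+2}{N+1}c_N,\tag{2}$$
$$[v^{N-1}y^{-2}]\Big(\frac{T(v,y)+y}2\Big)^{-N}=-\frac N4\binom{2N+2}{N+1}c_N.\tag{3}$$
They suggested that much more general identities of this sort might exist. I know of no previous generalization, and of no previous proof of the refined conjecture.

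Hodge integrals of Witten's $r$-spin class can be computed algorithmically, for example from Mumford's formula and [FSZ], or as in [BG]. A closed formula for the genus $0$ primary integrals is given in [PPZ2, Theorem 2]. I know of no previous analogue of (1) for $r\ge3$.

### 1.2. The general identity

Let $r$ be an indeterminate. Define $\theta(y)=1+2y+\cdots\in\mathbb Q[r][[y]]$ by
$$h(\theta(y))=2y^2,\qquad h(\theta)=\frac{\theta^r-1-r(\theta-1)}{r(r-1)},$$
and put
$$\Theta_P(v,y)=\theta(y)+\sum_{k\ge1}\frac1{k!}\nabla^{k-1}\Big(\frac{\theta'(y)}y\,\frac{P(v\theta(y))^k}{v^k}\Big).$$
Take two polynomials $P_i=\sum_{a\ge0}c_{i,a}X^a$ with independent infinitesimal coefficients, and set
$$X_1=v\,\Theta_{P_1}(v,y),\qquad X_2=v\,\Theta_{P_2}(v,-y).$$

**Theorem A.** *Let $N\in\mathbb Z$. Let $F$ be a rational function of two variables over $\mathbb Q$, homogeneous of degree $-N$, whose denominator is a power of the difference of the variables. Then*
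$$[v^{-1}y^{-2}]\,F(X_1,X_2)=\frac r{r-1}\operatorname*{Res}_{q=1}\ \frac{q^N}{1-q^r}\;d\big(b_1F(q,1)+b_2F(1,q)\big),\tag{4}$$
*where $b_i=c_{i,N}+\frac{\delta_{N,1}}{4(r-1)}$, and $c_{i,N}=0$ for $N<0$. In particular, for all $N\ge1$,*
$$[v^{N-1}y^{-2}]\big(\Theta_{P_1}(v,y)-\Theta_{P_2}(v,-y)\big)^{-N}=N\beta_N(r)\,\big(c_{1,N}+(-1)^Nc_{2,N}\big),\tag{5}$$
*where*
$$\beta_N(r)=\frac r{r-1}\operatorname*{Res}_{q=1}\frac{q^N\,dq}{(q^r-1)(q-1)^{N+1}}.$$

The left sides have coefficients in $\mathbb Q[r]$, so $r$ may be specialized to any complex number. For $r=\frac12$ we have
$$\theta=(1+y)^2,\qquad \Theta_P=1+y^2+2T,\qquad \beta_N(\tfrac12)=-\binom{N+1/2}{N+1}=-4^{-N-1}\binom{2N+2}{N+1}.$$
Thus (2) and (3) are the cases $P_2=P_1$ and $P_2=0$ of (5) at $r=\frac12$.

### 1.3. The refined identity

Let $g,n\ge2$, and let $a_1,\dots,a_n\ge0$ be integers with sum $2g-3+n$. Write $a_I=\sum_{i\in I}a_i$ and define
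$$E(u)=\sum_{k=1}^n\frac{(-1)^k(2g-3+k)!}{k!}\sum_{I_1,\dots,I_k}\ \sum_{d_1,\dots,d_k}\ \prod_{j=1}^k\left[\binom{2a_{I_j}}{2d_j}+u\binom{2a_{I_j}}{2d_j-1}\right]\frac{(2d_j-1)!!}{(2d_j+1-2|I_j|)!!}.$$
Here $(I_1,\dots,I_k)$ runs over ordered partitions of $\{1,\dots,n\}$ into nonempty sets, and the $d_j\ge0$ have sum $g-2+n$. Double factorials of negative odd integers are defined by the usual recursion.

The identity equivalent to (1), proved in [GZ], is $E(1)=0$. The refinement conjectured in [GKLS, §5] evaluates every coefficient of $E$. In generating function form it is the following statement.

**Theorem B.** *With $M=2g-4+n$,*
$$E(u)=-M!\,(1-u)^{n-1}\big(2g-1+(2g-3+n)u\big)\sum_{\substack{m_1+\dots+m_n=M\\ m_i>0\text{ odd}}}\ \prod_{i=1}^n\binom{2a_i}{m_i}.$$

### 1.4. Faber's formula for Witten's class

Now let $r\ge2$ be an integer. For $0\le a_i\le r-2$, let $W^r_{g,n}(a_1,\dots,a_n)$ be Witten's class, normalized as in [PPZ1, PPZ2]. Its degree is
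$$D=\frac{(r-2)(g-1)+\sum a_i}{r},$$
and it vanishes if $D$ is not an integer. For $g\ge2$ put
$$\Big\langle\prod_i\tau_{d_i}(a_i)\Big\rangle_g=\int_{\overline{\mathcal M}_{g,n}}\lambda_g\lambda_{g-1}\,W^r_{g,n}(a_1,\dots,a_n)\prod_i\psi_i^{d_i}.$$
Let $\langle\cdots\rangle_0$ denote the genus $0$ integral without $\lambda$-classes.

For $d\in\mathbb Z$ let $(b)_{d;r}=r^d\,\Gamma(d+b/r)/\Gamma(b/r)$. For $d\ge0$ this is $b(b+r)\cdots(b+(d-1)r)$. For arbitrary integers $d_i$ with $D+\sum d_i=g-2+n$, define
$$\Big\{\prod_{i=1}^n\tau_{d_i}(a_i)\Big\}_g=\frac{|B_{2g}|}{2\,(2g)!}\cdot\frac{(2g-3+n)!}{(-r)^{D}\prod_i(a_i+1)_{d_i;r}}\sum_{\substack{\zeta^r=1\\ \zeta\ne1}}\frac{\prod_i(1-\zeta^{a_i+1})}{(1-\zeta)^{2g-2+n}}.\tag{6}$$
Set this symbol to $0$ if the degree condition fails, and extend it multilinearly.

**Theorem C.** *Let $r,g\ge2$, $n\ge0$, $d_i\ge0$ and $D+\sum d_i=g-2+n$.*

*(i) If $\sum_{i:\,d_i=0}(r-a_i)\le r+1$, then*
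$$\Big\langle\prod_i\tau_{d_i}(a_i)\Big\rangle_g=\Big\{\prod_i\tau_{d_i}(a_i)\Big\}_g.$$
*The hypothesis holds if at most one $d_i$ is zero. It also holds if all $d_i$ are zero.*

*(ii) In every case,*
$$\Big\langle\prod_i\tau_{d_i}(a_i)\Big\rangle_g=\sum_\pi\Big\{\prod_{I\in\pi}\sigma_I\Big\}_g.$$
*Here $\pi$ runs over the set partitions of $\{1,\dots,n\}$, $\sigma_{\{i\}}=\tau_{d_i}(a_i)$, and for $|I|\ge2$,*
$$\sigma_I=\sum_{k\ge0}\sum_{b=0}^{r-2}(-1)^{k+1}\Big\langle\tau_k(b)\prod_{i\in I}\tau_{d_i}(a_i)\Big\rangle_0\ \tau_{-k-1}(r-2-b).$$

For $r=2$ we have $W^2_{g,n}=1$ and $\zeta=-1$, and (i) gives (1). For $r=3$ it gives, for example, $\langle\tau_1(1)\tau_0(1)\rangle_2=1/2160$.

Theorem C also interprets the constant in Theorem A. For integers $r\ge2$, the residue theorem gives $(1-r)\beta_N(r)=\sum_{\zeta\ne1}(1-\zeta)^{-N-1}$. Hence, for $r\ge2g$,
$$\int_{\overline{\mathcal M}_{g,1}}\lambda_g\lambda_{g-1}W^r_{g,1}(2g-2)=\frac{|B_{2g}|}{2g(2g-1)}\cdot\frac{(1-r)\,\beta_{2g-2}(r)}{(-r)^{g-1}}.$$
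Up to normalization, the constant in (2) is this integral continued to $r=\frac12$.

The proofs of Theorems A and B are elementary. The proof of Theorem C uses (1) and the Givental–Teleman classification as inputs.

## 2. Proof of Theorem A

As in [GZ], we use Lagrange inversion and a residue in two variables. Their antisymmetry argument, which is special to $r=\frac12$, is replaced by Step 4 below.

We work in $\mathcal A=\mathbb Q(r)[v^{\pm1}]((y))[[c]]$, where $c$ denotes all the $c_{i,a}$.

**Step 1: implicit equations.** Suppose $A$ is infinitesimal and $w\equiv y\pmod c$ solves $w^2=y^2+2A(w)$. Lagrange's formula in the variable $y^2/2$ says
$$G(w)=G(y)+\sum_{k\ge1}\frac1{k!}\nabla^{k-1}\big(A^k\,\nabla G\big).\tag{7}$$
Taking $G=\theta$ and $A=v^{-1}P(v\theta)$ gives $\Theta_P=\theta(w)$. Therefore
$$h(X_i/v)=2y^2+4P_i(X_i)/v\qquad(i=1,2).$$
Adjoin an invertible symbol $v^r$ with $d\log v^r=r\,dv/v$, and let $X_i^r=v^r(X_i/v)^r$. Set
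$$L_i=\frac{X_i^r}r,\qquad Q_i=X_i+4(r-1)P_i(X_i),\qquad V=v^{1-r},\qquad Y=(r-1)\,v\Big(2y^2-\frac1r\Big).$$
After multiplication by $(r-1)v$, the two equations become
$$VL_1-Q_1=Y=VL_2-Q_2 .$$
Both $L_1-L_2$ and $Q_1-Q_2$ are invertible, since they are invertible modulo $c$. So $V=(Q_1-Q_2)/(L_1-L_2)$.

**Step 2: the area form.** The definitions give
$$dY\wedge d\log V=4(r-1)^2\,y\,dv\wedge dy.$$
Let primes on $L_i,Q_i$ denote derivatives in $X_i$. By Step 1, the same form equals
$$(VL_1'-Q_1')\Big(\frac{L_2'}{L_1-L_2}-\frac{Q_2'}{Q_1-Q_2}\Big)\,dX_1\wedge dX_2 .$$
Expanding, we obtain
$$4(r-1)^2y\,dv\wedge dy=\left[\frac{Q_1'Q_2'}{Q_1-Q_2}-\frac{L_1'Q_2'+L_2'Q_1'}{L_1-L_2}+\frac{(Q_1-Q_2)L_1'L_2'}{(L_1-L_2)^2}\right]dX_1\wedge dX_2.\tag{8}$$
Only the first term is nonlinear in $(Q_1,Q_2)$, and it does not involve the $L_i$.

**Step 3: change of variables.** Define $\operatorname{Res}(G\,dv\wedge dy)=[v^{-1}y^{-1}]G$. The left side of (4) is then $\operatorname{Res}(F\,y\,dv\wedge dy)$. Put
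$$X=X_1,\qquad q=X_2/X_1,\qquad s=q-1.$$
Modulo $c$ we have $X=v\theta(y)$ and $s=-4y+O(y^2)$. Taylor expansion therefore defines a substitution homomorphism $\mathbb Q(r)[X^{\pm1}]((s))[[c]]\to\mathcal A$. We claim that
$$\operatorname{Res}\big(G(X,s)\,dX\wedge ds\big)=[X^{-1}s^{-1}]G.$$
Indeed, termwise integration shows that $G\,dX\wedge ds$ differs from $([X^{-1}s^{-1}]G)\,d\log X\wedge d\log s$ by an exact form. The elements $X/v$ and $s/(-4y)$ have logarithms in $\mathcal A$. Hence $d\log X\wedge d\log s$ differs from $d\log v\wedge d\log y$ by an exact form. Exact forms have residue zero, which proves the claim.

Note also that $dX_1\wedge dX_2=X\,dX\wedge ds$.

**Step 4: the nonlinear term contributes nothing.** Expand $FQ_1'Q_2'/(Q_1-Q_2)$ in $c$, treating $X_1,X_2$ as independent variables. Each coefficient is a linear combination of monomials
$$X_1^i(X_2-X_1)^j=X^{i+j}s^j,\qquad i\ge0,\ j\in\mathbb Z.$$
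The form $X^{i+j+1}s^j\,dX\wedge ds$ has nonzero residue only if $j=-1$ and $i=-1$. This never occurs.

**Step 5: the linear terms.** Let $\gamma(q)=r/(1-q^r)$. Then
$$\frac{L_1'}{L_1-L_2}=\frac\gamma X,\qquad \frac{L_2'}{L_1-L_2}=\frac{q^{r-1}\gamma}X,\qquad q^{r-1}\gamma^2=\gamma' .$$
We have $F=X^{-N}F(1,q)$. So only the coefficient of $X_i^N$ in $Q_i$, which is $4(r-1)b_i$, contributes to the residue. Thus (8) gives
$$(r-1)\,[v^{-1}y^{-2}]F=\operatorname*{Res}_{q=1}F(1,q)\Big(b_1(\gamma'-Nq^{r-1}\gamma)-b_2(q^N\gamma)'\Big)dq .$$
From $\gamma(1/q)=r-\gamma(q)=-q^r\gamma(q)$ we get
$$(\gamma'-Nq^{r-1}\gamma)\,dq=-q^N\,d\big(q^{-N}\gamma(1/q)\big).$$
Also $q^NF(1,q)=F(1/q,1)$. Substituting $q\mapsto1/q$ in the $b_1$ term, we find
$$(r-1)\,[v^{-1}y^{-2}]F=-\operatorname*{Res}_{q=1}\big(b_1F(q,1)+b_2F(1,q)\big)\,d(q^N\gamma).$$
Integration by parts gives (4). Taking $F=(X_1-X_2)^{-N}$ gives (5), because the two terms $\delta_{N,1}$ cancel. ∎

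## 3. Proof of Theorem B

The polynomial $E$ has degree at most $n$. We show that it is divisible by $(1-u)^{n-1}$, and then compute its two top coefficients.

**Divisibility.** Take $r=\frac12$, $N=2g-2$ and $P_1=P_2=P=\sum_i\epsilon_iX^{a_i}$, with formal variables $\epsilon_i$. Let $A=v^{-1}P(v(1+y)^2)$, and let $S_u$ be the odd part in $y$ of
$$T_u=y+\sum_{k\ge1}\frac1{k!}\nabla^{k-1}\Big(\frac{1+uy}yA^k\Big).$$
For $I\neq\emptyset$, the coefficient of $\prod_{i\in I}\epsilon_i$ in $S_u/y$ is
$$v^{a_I-|I|}\sum_{d\ge0}\left[\binom{2a_I}{2d}+u\binom{2a_I}{2d-1}\right]\frac{(2d-1)!!}{(2d+1-2|I|)!!}\,y^{2d-2|I|}.$$
Expanding $S_u^{-N}=y^{-N}\sum_k\binom{-N}k(S_u/y-1)^k$, as [GZ] do for $u=1$, gives
$$E(u)=(N-1)!\,[\epsilon_1\cdots\epsilon_n\,v^{N-1}y^{-2}]\,S_u^{-N}.$$
By (7) with $G=y+uy^2/2$, we have $T_u=w+uP(X_1)/v$. Moreover,
$$X_1=v(1+w)^2=v(1+y^2)+2vw+2P(X_1).$$
Eliminating $w$ and taking odd parts gives
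$$4vS_u=X_1-X_2-2(1-u)\big(P(X_1)-P(X_2)\big).$$
Consequently
$$E(u)=4^N(N-1)!\sum_{m\ge0}\binom{-N}m(-2)^m(1-u)^m\,[\epsilon_1\cdots\epsilon_n\,v^{-1}y^{-2}]\frac{(P(X_1)-P(X_2))^m}{(X_1-X_2)^{N+m}}.$$
The last fraction is a linear combination of functions $F$ allowed in Theorem A, with coefficients homogeneous of degree $m$ in $\epsilon$. By that theorem, its coefficient of $v^{-1}y^{-2}$ has terms only of degrees $m$ and $m+1$ in $\epsilon$. Only $m=n-1$ and $m=n$ can contribute, so $(1-u)^{n-1}$ divides $E$.

**The top coefficients.** Let $e_i$ and $o_i$ be the even and odd parts of $(1+y)^{2a_i}$. Put
$$O=\prod_io_i,\qquad G=\sum_ie_i\prod_{l\ne i}o_l,\qquad O_M=[y^M]O.$$
Then $O_M$ is the sum appearing in the theorem. Only $k=n$ contributes to $u^n$, so
$$[u^n]E=(-1)^n(M+1)!\,O_M.\tag{9}$$
The terms $k=n$ and $k=n-1$ contribute to $u^{n-1}$. The odd part of $(1+y)^{2a_i+2a_j}$ is $e_io_j+o_ie_j$, so
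$$[u^{n-1}]E=(-1)^n(M+1)!\,[y^{M+1}]G+(-1)^{n-1}M!\,[y^M]\sum_{i<j}(e_io_j+o_ie_j)'\prod_{l\ne i,j}o_l .$$
The last sum equals $G'+(n-2)\sum_ie_i'\prod_{l\ne i}o_l$. The contribution of $G'$ cancels the first term.

The odd part of the equation $(1+y)(e_i+o_i)'=2a_i(e_i+o_i)$ is $e_i'=2a_io_i-yo_i'$. Since $\sum a_i=M+1$, this gives
$$\sum_ie_i'\prod_{l\ne i}o_l=2(M+1)O-yO'.$$
Therefore
$$[u^{n-1}]E=(-1)^{n-1}M!\,(n-2)(M+2)\,O_M.\tag{10}$$
A multiple of $(1-u)^{n-1}$ of degree at most $n$ is determined by its coefficients of $u^n$ and $u^{n-1}$. The polynomial
$$-M!\,O_M\,(1-u)^{n-1}\big(M+3-n+(M+1)u\big)$$
has the coefficients (9) and (10). As $M+3-n=2g-1$, the theorem follows. ∎

## 4. Proof of Theorem C

We first write (1) as a residue. For a semisimple deformation of Witten's class, this gives one residue at each critical value of a polynomial. We combine these into one contour integral and then remove the deformation.

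Lemma 2 is a form of Givental's description of the $R$-action through the Lagrangian cone [G3]. Lemma 3 is the known relation between the $R$-matrix and periods [G2]. We prove both in the form we need. The passage from critical values to infinity is in the spirit of [BM]. Symbols $\tau_d$ with $d<0$ were used for $r=2$ in [GKLS, §4].

Fix $g\ge2$ and put $N=2g-2$. Let $\Omega$ be a cohomological field theory (CohFT) with unit $\mathbf 1$ on a space $H$ with metric $\eta$ and dual bases $e_b,e^b$. For an $H$-valued series $t(z)=\sum_{d\ge0}t_dz^d$, define
$$\mathcal F^\Omega(t)=\sum_{m\ge0}\frac1{m!}\int_{\overline{\mathcal M}_{g,m}}\lambda_g\lambda_{g-1}\,\Omega_{g,m}\big(t(\psi_1),\dots,t(\psi_m)\big),$$
$$J^\Omega(t)=-z\mathbf 1+t(z)+\sum_{m\ge2}\sum_b\frac{e^b}{m!}\int_{\overline{\mathcal M}_{0,m+1}}\Omega_{0,m+1}\Big(t(\psi_1),\dots,t(\psi_m),\frac{e_b}{-z-\psi_{m+1}}\Big).$$
We take coefficients in $\Lambda=\mathbb C[\epsilon_1,\dots,\epsilon_n]/(\epsilon_1^2,\dots,\epsilon_n^2)$. The sums over $m$ are finite if all coefficients of $t$ are nilpotent. Call $t$ *admissible* if $t_0$ and $t_1$ are nilpotent. If $\Omega$ has cohomological degree $0$, the sums are finite for every admissible $t$, by dimension.

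### 4.1. Faber's formula as a residue

Let $\mathrm{pt}$ denote the trivial CohFT. Define a linear map $\mathcal L$ by
$$\mathcal Lz^d=\frac{y^{2d-1}}{(2d-1)!!}\qquad(d\in\mathbb Z).$$
It satisfies
$$\mathcal L\circ z^{-1}=\nabla\circ\mathcal L,\qquad \mathcal L\circ z\big(z\partial_z+\tfrac12\big)=\tfrac{y^2}2\,\mathcal L.\tag{11}$$

**Lemma 1.** *Let $t$ be admissible.*

*(a) We have*
$$\mathcal F^{\rm pt}(t)=C_g(N-1)!\operatorname*{Res}_{y=0}\frac{y\,dy}{(\mathcal LJ^{\rm pt}(t))^N}.$$

*(b) There is a nilpotent $c\in\Lambda$ such that $e^{-c\nabla}\mathcal LJ^{\rm pt}(t)\in\Lambda[[y]]$.*

*Proof.* (a) First treat the $t_d$ as formal variables. If $t_0=0$, the genus $0$ integrals vanish by dimension, so $J^{\rm pt}=t(z)-z$. The binomial expansion then shows that (a) is exactly (1). The cases of (1) with fewer than two points follow from the others by the dilaton equation.

Let $\mathcal D=\partial_{t_0}-\sum_dt_{d+1}\partial_{t_d}$. The string equation gives
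$$\mathcal D\mathcal F^{\rm pt}=0,\qquad \mathcal DJ^{\rm pt}=-z^{-1}J^{\rm pt}.$$
By (11), $\mathcal D$ sends the form under the residue to an exact form. So $\mathcal D$ kills both sides of (a). A series killed by $\mathcal D$ is determined by its restriction to $t_0=0$, which proves the formal identity.

Give $t_d$ weight $d-1$. Then $\mathcal F^{\rm pt}$ and each $y$-coefficient of $(\mathcal LJ^{\rm pt})^{-N}$ are homogeneous. They become finite sums for admissible $t$, so the identity specializes.

(b) Let $t^c$ be the image of $t$ under the flow of $\mathcal D$ for a nilpotent time $c$. Then
$$J^{\rm pt}(t^c)=e^{-c/z}J^{\rm pt}(t),\qquad t^c_0=c+\sum_dt_d\frac{(-c)^d}{d!}.$$
Since $t_0$ and $t_1$ are nilpotent, Hensel's lemma gives a nilpotent $c$ with $t_0^c=0$. For this $c$ we have $e^{-c/z}J^{\rm pt}(t)=t^c(z)-z\in z\Lambda[[z]]$. Now apply $\mathcal L$. ∎

### 4.2. The $R$-action on rational tails

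Let $\omega$ be a CohFT of degree $0$, and let $R(z)=1+R_1z+\cdots$ be symplectic. The CohFT $R.\omega$ of [PPZ1, §2] is a sum over stable graphs with the following decorations.

- Each leg carries $R^{-1}(\psi)$.
- Each edge carries
$$\mathcal E(\psi',\psi'')=\sum_b\frac{e^b\otimes e_b-R^{-1}(\psi')e^b\otimes R^{-1}(\psi'')e_b}{\psi'+\psi''}.$$
- Each vertex carries $\omega$ with any number $k$ of extra points, weighted by $1/k!$ and then forgotten. Each extra point carries $\mathsf T(\psi)$, where $\mathsf T(z)=z(\mathbf 1-R^{-1}(z)\mathbf 1)=O(z^2)$.

**Lemma 2.** *Let $\Omega=R.\omega$, and let $t$ have nilpotent coefficients. There is an admissible $\hat t$ with*
$$\mathcal F^\Omega(t)=\mathcal F^\omega(\hat t),\qquad R^{-1}(z)J^\Omega(t)=J^\omega(\hat t).$$

*Proof.* The class $\lambda_g\lambda_{g-1}$ vanishes on every stratum whose graph has no vertex of genus $g$ [F]. The remaining graphs are trees, and on them it restricts to $\lambda_g\lambda_{g-1}$ at the genus $g$ vertex. Root each tree at this vertex. Since $\mathsf T(0)=0$, we may replace $\psi$-classes pulled back along the maps forgetting extra points by ordinary $\psi$-classes.

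Let $\rho(z)$ be the sum of the contributions of all genus $0$ branches that can be attached to a vertex. It includes the attaching edge, and $z$ stands for the $\psi$-class at that vertex. Every branch has legs, so $\rho$ is nilpotent. Summing over what is attached to the root gives
$$\mathcal F^\Omega(t)=\mathcal F^\omega(\hat t),\qquad \hat t=\mathsf T+R^{-1}t+\rho.$$
Define
$$\ell(\alpha)=\sum_{m\ge2}\frac1{m!}\int_{\overline{\mathcal M}_{0,m+1}}\omega_{0,m+1}\big(\hat t(\psi_1),\dots,\hat t(\psi_m),\alpha(\psi_{m+1})\big).$$
Terms in which fewer than two of the first $m$ insertions differ from $\mathsf T$ vanish by dimension. Thus $\ell$ counts only stable vertices. Decomposing a branch at its first vertex gives
$$\rho(z)=(\mathrm{id}\otimes\ell)\,\mathcal E(z,\psi).$$
Similarly, rooting each genus $0$ tree at the vertex carrying its last leg gives
$$J^\Omega(t)=-z\mathbf 1+t-\sum_be^b\,\ell\Big(\frac{R^{-1}(\psi)e_b}{z+\psi}\Big).$$
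Multiply by $R^{-1}(z)$ and use the formula for $\rho$. The result is
$$-z\mathbf 1+\mathsf T+R^{-1}t+\rho-\sum_be^b\,\ell\Big(\frac{e_b}{z+\psi}\Big)=J^\omega(\hat t).\qquad∎$$

### 4.3. The shifted Witten class

Assume $r\ge3$. Witten's CohFT has basis $e_0=\mathbf 1,e_1,\dots,e_{r-2}$ and metric $\eta_{ab}=\delta_{a+b,r-2}$. It is normalized by
$$W^r_{0,3}(a,b,c)=\delta_{a+b+c,r-2},\qquad \int W^r_{0,4}(1,1,r-2,r-2)=\frac1r.$$
Let $\Omega$ be its shift by $r\phi e_1$, as in [PPZ2]:
$$\Omega_{g,n}(\cdots)=\sum_{m\ge0}\frac{(r\phi)^m}{m!}\,(p_m)_*W^r_{g,n+m}(\cdots,1,\dots,1),$$
where $p_m$ forgets the last $m$ points. This is polynomial in $\phi$ and equals $W^r$ at $\phi=0$.

The normalization and the degree formula give $e_1\bullet e_a=e_{a+1}$ for $a<r-2$, and $e_1\bullet e_{r-2}=\phi e_0$. So the quantum algebra is $\mathbb C[X]/(X^{r-1}-\phi)$, with $e_a=X^a$.

Let $\phi\ne0$, and write $\alpha(p)$ for the value of $\alpha\in H$ at a root $p$ of $p^{r-1}=\phi$. The algebra is semisimple, and the degree $0$ part of $\Omega$ is
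$$\omega_{g,n}(\alpha_1,\dots,\alpha_n)=\sum_p\Delta_p^{g-1}\prod_i\alpha_i(p),\qquad\Delta_p=(r-1)p^{r-2}.$$
Hence
$$\mathcal F^\omega(\hat t)=\sum_p\Delta_p^{g-1}\mathcal F^{\rm pt}(\hat t(p)),\qquad J^\omega(\hat t)(p)=J^{\rm pt}(\hat t(p)).\tag{12}$$

Teleman's theorem [T], in the form used in [PPZ1, PPZ2], states that $\Omega=R.\omega$, where $R$ is the unique solution of
$$R_0=1,\qquad [R_{m+1},\xi]=(m+\mu)R_m.$$
Here $\xi$ is quantum multiplication by the Euler vector $(r-1)\phi e_1$, and $\mu e_a=(\frac{a+1}r-\frac12)e_a$.

The recursion is equivalent to $[R^{-1},\xi]=z^2\partial_zR^{-1}-zR^{-1}\mu$. Put $U_a=(R^{-1}e_a)(p)$ for $0\le a\le r-2$. The conditions on $R$ then say that, for every $p$,
$$(r-1)\phi\,(U_{a+1}-pU_a)=z\Big(z\partial_z+\frac12-\frac{a+1}r\Big)U_a,\qquad U_{r-1}=\phi U_0,\qquad U_a(0)=p^a.\tag{13}$$

Now put
$$f(X)=r\phi X-X^r.$$
Its critical points are the roots $p$. Its critical values $f(p)=(r-1)\phi p$ are distinct, and $f''(p)=-r\Delta_p$. Choose $\kappa_p$ with $\kappa_p^2=f''(p)$, and let $X_p(y)=p+y/\kappa_p+\cdots$ solve $f(X_p(y))=f(p)+y^2/2$. For a rational function $G$, set
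$$\delta_pG=\frac{\kappa_p}2\big(G(X_p(y))-G(X_p(-y))\big).$$
Define $\Phi_{a,d}\in\mathbb Q[\phi,X,1/f']$ for $d\in\mathbb Z$ by
$$\Phi_{a,1}=\frac{X^{a+1}}{a+1},\qquad \Phi_{a,d+1}'=f'\,\Phi_{a,d},$$
where for $d\ge1$ we require $\Phi_{a,d}$ to be a polynomial vanishing at $X=0$.

**Lemma 3.** *For $0\le a\le r-2$ and $d\in\mathbb Z$, we have $\mathcal L(z^dU_a)=\delta_p\Phi_{a,d}$.*

*Proof.* For $0\le a\le r-1$, define a power series $\hat U_a$ by
$$\mathcal L\hat U_a=\delta_p(X^a/f')=p^a/y+O(y).$$
The operator $\nabla$ is injective on odd Laurent series, and $\nabla\delta_pG=\delta_p(G'/f')$. Hence $\mathcal L(z^d\hat U_a)=\delta_p\Phi_{a,d}$ for all $d$. It remains to check that the $\hat U_a$ satisfy (13).

We have $\hat U_a(0)=p^a$. We have $\hat U_{r-1}=\phi\hat U_0$ because $(X^{r-1}-\phi)/f'$ is constant. By (11), the differential equation is obtained by applying $\delta_p$ to
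$$(r-1)\phi\,\frac{(X-p)X^a}{f'}=\big(f-f(p)\big)\frac{X^a}{f'}-\frac{X^{a+1}}r.$$
This holds because $f=(r-1)\phi X+Xf'/r$. ∎

Take $t=\sum_i\epsilon_ie_{a_i}z^{d_i}$. Then $J^\Omega(t)$ is a Laurent polynomial in $z$ and a polynomial in $\phi$. Let $\Psi(X)$ be its image under $e_az^d\mapsto\Phi_{a,d}$. Modulo nilpotents, $\Psi=-X$.

Lemmas 2 and 3, together with (12), give
$$\delta_p\Psi=\mathcal LJ^{\rm pt}(\hat t(p)).\tag{14}$$
Since $4\Delta_p/\kappa_p^2=-4/r$, Lemma 1(a) yields
$$\mathcal F^\Omega(t)=K\sum_p\operatorname*{Res}_{y=0}\frac{y\,dy}{\big(\Psi(X_p(y))-\Psi(X_p(-y))\big)^N},\qquad K=C_g(N-1)!\Big(-\frac4r\Big)^{g-1}.\tag{15}$$

### 4.4. A single contour integral

Let $Z_1,\dots,Z_r$ be the roots of $f(Z)=x$, and put
$$\mathcal G(x)=\sum_{i\ne j}\big(\Psi(Z_i)-\Psi(Z_j)\big)^{-N}.$$
This is a $\Lambda$-valued rational function of $x$. Its finite poles lie among the critical values of $f$.

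**Lemma 4.** *We have*
$$\mathcal F^\Omega(t)=K\sum_p\operatorname*{Res}_{x=f(p)}\mathcal G(x)\,dx .$$

*Proof.* Put $x=f(p)+y^2/2$, so that $\operatorname{Res}_{x=f(p)}\mathcal G\,dx=\frac12\operatorname{Res}_{y=0}\mathcal G\,y\,dy$. Two of the roots are $X_p(\pm y)$. The others are power series in $y^2$, whose constant terms are distinct and are not critical points.

Since $N$ is even, the two ordered pairs formed by $X_p(\pm y)$ give exactly the $p$-th term of (15). Pairs involving neither of these roots give functions regular at $y=0$. It remains to treat mixed pairs. By the symmetry $y\mapsto-y$, it suffices to show that
$$\operatorname*{Res}_{y=0}\ \Xi^{-N}y\,dy=0,\qquad \Xi=\Psi(X_p(y))-\Psi(Z_j),$$
where $Z_j$ is one of the other roots.

The even part of $\Phi_{a,d}(X_p(y))$ is a power series in $y^2$. For $d\ge1$ this holds because $\Phi_{a,d}$ is a polynomial, and for $d\le0$ it follows by applying $\nabla$. Hence the even part of $\Xi$ lies in $\Lambda[[y^2]]$, a ring preserved by $\nabla$.

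By (14), the odd part of $\Xi$ is $\kappa_p^{-1}\mathcal LJ^{\rm pt}(\hat t(p))$. So Lemma 1(b) gives a nilpotent $c$ with $e^{-c\nabla}\Xi\in\Lambda[[y]]$. Modulo nilpotents, the constant term of this series is $Z_j(f(p))-p\ne0$. It is therefore a unit of $\Lambda[[y]]$.

The operator $e^{-c\nabla}$ is a ring automorphism of $\Lambda((y))$, and it preserves the functional $G\mapsto\operatorname{Res}_{y=0}G\,y\,dy$. Applying it to $\Xi^{-N}$ gives a power series, so the residue is zero. ∎

### 4.5. The limit $\phi\to0$

For small $\phi\ne0$, Lemma 4 reads
$$\mathcal F^\Omega(t)=\frac K{2\pi i}\oint_{|x|=1}\mathcal G(x)\,dx.$$
Both sides are continuous at $\phi=0$, because $\Omega$ is polynomial in $\phi$ and the roots $Z_i$ remain simple on the contour. So the equality holds at $\phi=0$.

There $\Omega=W^r$ and $x=-X^r$, and
$$\Phi_{a,d}=\frac{(-r)^{d-1}}{(a+1)_{d;r}}\,X^{a+1+r(d-1)}.$$
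The roots differ by $r$-th roots of unity, so
$$\mathcal F^{W^r}(t)=-rK\sum_{\zeta^r=1,\ \zeta\ne1}[X^{-r}]\big(\Psi(X)-\Psi(\zeta X)\big)^{-N}.\tag{16}$$
Identify $\tau_d(a)$ with $e_az^d$. Then
$$J^{W^r}(t)=-ze_0+\sum_{I\ne\emptyset}\sigma_I\prod_{i\in I}\epsilon_i.$$
Expand (16) binomially around $((1-\zeta)X)^{-N}$ and extract the coefficient of $\epsilon_1\cdots\epsilon_n$. The left side gives $\langle\prod_i\tau_{d_i}(a_i)\rangle_g$. The right side gives a sum over set partitions $\pi$. In it, a monomial $\prod_{j=1}^k\tau_{m_j}(b_j)$ of $\prod_{I\in\pi}\sigma_I$ contributes
$$4^{g-1}C_g\,(-r)^{2-g}\,(N+k-1)!\,\prod_{j=1}^k\frac{(-r)^{m_j-1}}{(b_j+1)_{m_j;r}}\ \sum_{\zeta\ne1}\frac{\prod_j(1-\zeta^{b_j+1})}{(1-\zeta)^{N+k}}$$
if $\sum_j(b_j+r(m_j-1))=N-r$, and zero otherwise.

This condition is equivalent to $D+\sum m_j=g-2+k$, with $D$ computed from the $b_j$. The total power of $-r$ is then $-D$. Also $4^{g-1}C_g=|B_{2g}|/(2\,(2g)!)$. So the contribution is exactly (6), which proves (ii) for $r\ge3$. For $r=2$, the same binomial expansion applied directly to Lemma 1(a) proves (ii).

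To prove (i), observe that by dimension $\langle\tau_k(b)\prod_{i\in I}\tau_{d_i}(a_i)\rangle_0$ vanishes unless
$$\sum_{i\in I}(r-a_i-rd_i)=r+2+b+rk.$$
The right side is at least $r+2$, while the summands with $d_i\ge1$ are nonpositive. Under the hypothesis of (i), therefore, $\sigma_I=0$ whenever $|I|\ge2$, and only the partition into singletons remains.

The hypothesis clearly holds if at most one $d_i$ is zero. If all $d_i$ are zero, the degree condition gives $\sum_i(r-a_i)=r+2-2g$, so it holds then too. ∎
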